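\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Gover--Gursky vanishing theorem]{An elementary proof of the
Gover--Gursky vanishing theorem for the anti-self-dual deformation complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^4,g)$ be a closed anti-self-dual four-manifold with Yamabe invariant
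$Y>0$. Gover and Gursky proved that the second cohomology of its deformation
complex vanishes if $2\chi+3\tau\ge -Y^2/(24\pi^2)$. Their proof uses tractor
calculus and extremal metrics of a fourth order functional. We give a short
proof that needs neither. It adapts the conformal metric to a given cohomology
class, by solving a second order equation that has constant sub- and
supersolutions. The argument also applies under the weaker hypothesis
$2\chi+3\tau>-3Y^2/(32\pi^2)$.
\end{abstract}

\maketitle

%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%

Throughout, $M^4$ is a closed, connected, oriented smooth four-manifold, with
Euler characteristic $\chi(M^4)$ and signature $\tau(M^4)$. The Hodge star of a
metric $g$ has eigenbundles $\Lambda^2_+$ and $\Lambda^2_-$ in $\Lambda^2$, and
the Weyl tensor decomposes accordingly as $W=W^++W^-$. Here $W^+$ is a section
of $\cW^+=S^2_0(\Lambda^2_+)$.

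\begin{definition}
A metric whose tensor $W^+$ vanishes identically is called
\emph{anti-self-dual} (ASD).
\end{definition}

This condition depends only on the conformal class $[g]$. It holds for all
locally conformally flat metrics, for scalar-flat K\"ahler surfaces, and for the
Fubini--Study metric with reversed orientation. See \cite{AHS} for the link with
twistor theory, and Lecture 6 of \cite{Via} for a survey.

\subsection{The ASD deformation complex}

Let $g$ be ASD, let $\mathcal K$ be its conformal Killing operator, and let
$\cD$ be the linearization of $W^+$ at $g$. Deformations of $[g]$ are governed
by the elliptic complex
\begin{align*}
\Gamma(T^*M^4)\xrightarrow{\ \mathcal K\ }\Gamma(S^2_0(T^*M^4))
\xrightarrow{\ \cD\ }\Gamma(\cW^+)
\end{align*}
(see \cite{KK}). Its second cohomology group is the kernel of the formal adjoint
$\cD^*$. By \cite[Proposition A.4]{Itoh}, a section $U$ of $\cW^+$ lies in this
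kernel exactly when
\begin{align}\label{Dstar}
\nabla^k\nabla^\ell U_{ikj\ell}+P^{k\ell}U_{ikj\ell}=0,
\end{align}
where $P$ is the Schouten tensor.

\begin{definition}
An ASD manifold is \emph{unobstructed} if $\ker\cD^*=\{0\}$.
\end{definition}

This is the hypothesis under which ASD manifolds are glued in the work of
Donaldson--Friedman \cite{DF} and Floer \cite{Floer}. It is expected to follow
from positivity of the Yamabe invariant
\begin{align*}
Y(M^4,[g])=\inf_{\hat g\in[g]}\ \Vol(\hat g)^{-1/2}\int R_{\hat g}\,dv_{\hat g},
\end{align*}
where $R$ denotes scalar curvature.

\begin{conjecture}[attributed to Singer]
Every ASD manifold with $Y(M^4,[g])>0$ is unobstructed.
\end{conjecture}

Gover and Gursky \cite{GG} proved the conjecture under the additional assumption
\begin{align}\label{GGcond}
2\chi(M^4)+3\tau(M^4)\ge-\frac{1}{24\pi^2}\,Y(M^4,[g])^2 .
\end{align}
They lift $U\in\ker\cD^*$ to a harmonic two-form with values in the adjoint
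tractor bundle, and deduce Weitzenb\"ock formulas for $U$ and its divergence.
They apply these in a metric that maximizes a modified functional determinant.
The construction of that metric rests on the existence theory of Chang--Yang
\cite{CY}, on regularity theory for a critical fourth order equation \cite{CGY},
and on a sharp bound for the total $Q$-curvature \cite{Gur}.

We give an elementary proof of their theorem, which also enlarges the constant
by a factor of $9/4$. The conjecture itself is not settled here.

\begin{theorem}\label{Main}
Let $(M^4,g)$ be ASD with $Y(M^4,[g])>0$, and assume that
\begin{align}\label{cond}
2\chi(M^4)+3\tau(M^4)>-\frac{3}{32\pi^2}\,Y(M^4,[g])^2 .
\end{align}
Then $(M^4,g)$ is unobstructed. In particular, this conclusion holds whenever
\eqref{GGcond} does.
\end{theorem}

The proof has two ingredients. Write $J=R/6$. The first ingredient is the
inequality
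\begin{align}\label{introineq}
\int|\Delta U-4JU|^2\,dv\le 4\int|P|^2|U|^2\,dv,
\end{align}
valid for $U\in\ker\cD^*$ in any metric of the class with $J\ge0$. It can be
extracted from the calculations in \cite{GG}, but we obtain it directly from the
quaternion relations in $\Lambda^2_+$ and two integrations by parts.

The second ingredient, and the new idea, is to let the metric depend on $U$. If
$|U|\le1$, then the right side of \eqref{introineq} is controlled by $\int J^2$
and $2\chi+3\tau$, by the Gauss--Bonnet formula. We arrange in addition that $J$
is a nonnegative, nondecreasing function of $|U|$ which vanishes unless $|U|$ is
close to $1$. The left side of \eqref{introineq} is then large enough to absorb
$\int J^2$. Such a metric is found by sub- and supersolutions.

Choosing a conformal factor to suit a given tensor is a familiar device in four
dimensions. It is used for $W^+$ by Derdzi\'nski \cite{Der}, and for self-dual
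harmonic forms by LeBrun \cite{LeB}. The equation we solve is modeled on the
classical penalization of the obstacle problem \cite{KS}.

\subsection{Organization}
Section \ref{Background} fixes notation and records how curvature acts on an ASD
manifold. Section \ref{WFSec} proves \eqref{introineq}, and Section
\ref{MainProof} proves Theorem \ref{Main}. The conformal metric is constructed
in the Appendix.

%%%%%%%%%%%%
\section{Background}\label{Background}
%%%%%%%%%%%%

\subsection{Conventions}

We compute in orthonormal frames and sum over repeated indices. Integrals are
over $M^4$ with respect to $dv_g$, the $L^2$ norm is $\|\cdot\|$, and
$\Delta=\nabla_k\nabla_k$. The Schouten tensor is $P=\frac12(Ric-Jg)$, so that
$\tr P=J$. Our curvature convention is
$[\nabla_k,\nabla_\ell]v_i=R_{k\ell ij}v_j$, with
\begin{align}\label{Riem}
R_{k\ell ij}=W_{k\ell ij}+g_{ki}P_{\ell j}-g_{\ell i}P_{kj}
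+g_{\ell j}P_{ki}-g_{kj}P_{\ell i}.
\end{align}
For an ASD metric, the Chern--Gauss--Bonnet and signature formulas
\cite[Chapter 6]{Besse} combine to give
\begin{align}\label{CGB}
2\pi^2\big(2\chi(M^4)+3\tau(M^4)\big)=\|J\|^2-\|P\|^2 .
\end{align}

\subsection{Self-dual forms as matrices}

We regard two-tensors as $4\times4$ matrices, with
$\langle A,B\rangle=A_{ij}B_{ij}$. Choose a local frame $I_1,I_2,I_3$ of
$\Lambda^2_+$ with
\begin{align}\label{quat}
I_aI_b=-\delta_{ab}+\ep_{abc}I_c .
\end{align}
Then $\langle I_a,I_b\rangle=4\delta_{ab}$, and each $I_a$ commutes with every
element of $\Lambda^2_-$. The letters $a,b,c,d,e$ always refer to this frame.
Covariant derivatives act on these indices through the Levi-Civita connection of
$\Lambda^2_+$, so that $I_a$ and $\ep_{abc}$ are parallel. We use two algebraic
facts:
\begin{align}
s_{ab}I_aI_b&=0 &&\text{if $s_{ab}$ is symmetric and trace-free},\label{alg1}\\
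|I_aA_a|^2&=\langle A_a,A_a\rangle &&\text{if $A_1,A_2,A_3\in\Lambda^2_-$}.
\label{alg2}
\end{align}
The first is immediate from \eqref{quat}. The second holds because $I_cA_b$ is
symmetric, and so orthogonal to $A_a$.

Put $\Box_c=(I_c)_{k\ell}\nabla_k\nabla_\ell
=\frac12(I_c)_{k\ell}[\nabla_k,\nabla_\ell]$. This is a curvature operator, so it
acts on tensors as a derivation.

\begin{lemma}\label{CurvLemma}
Suppose $g$ is ASD. For a vector field $v$ and a self-dual form $\xi=\xi_aI_a$,
\begin{align}\label{box}
\Box_c v=(I_cP+PI_c)v,\qquad \Box_c\xi_a=J\ep_{acb}\xi_b .
\end{align}
Moreover,
\begin{align}\label{Cotton}
(I_c)_{k\ell}\nabla_kP_{\ell j}=0 .
\end{align}
\end{lemma}

\begin{proof}
The Weyl tensor annihilates $I_c$. Contracting \eqref{Riem} with
$\frac12(I_c)_{k\ell}$ therefore gives the matrix $F_c=I_cP+PI_c$, which proves
the first formula. Since $\langle F_c,I_d\rangle=2J\delta_{cd}$, the self-dual
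part of $F_c$ is $\frac12JI_c$. Hence
\begin{align*}
\Box_c\xi=[F_c,\xi]=\tfrac12J\xi_b[I_c,I_b]=J\ep_{acb}\xi_bI_a .
\end{align*}
For \eqref{Cotton}, contract the Bianchi identity
$\nabla_mW_{mjk\ell}=\nabla_kP_{\ell j}-\nabla_\ell P_{kj}$ with
$(I_c)_{k\ell}$.
\end{proof}

\subsection{Conformal changes}

We write a section of $\cW^+$ as
\begin{align*}
U_{ijk\ell}=u_{ab}(I_a)_{ij}(I_b)_{k\ell},
\end{align*}
with $u_{ab}$ symmetric and trace-free, and we set
$|u|^2=u_{ab}u_{ab}=\frac1{16}|U|^2$. For a smooth function $\phi>0$, consider
the substitution
\begin{align}\label{sub}
(g,U)\longmapsto(\phi^2g,\phi^2U).
\end{align}
Its effect on $|u|^2$ and $J$ is
\begin{align}\label{conf}
|u|^2\longmapsto\phi^{-4}|u|^2,\qquad
J\longmapsto\phi^{-3}(-\Delta\phi+J\phi).
\end{align}
The substitution preserves the condition $U\in\ker\cD^*$. Indeed,
$W^+(\phi^2g)=\phi^2W^+(g)$, so the image of $\cD$ is multiplied by $\phi^2$,
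while the $L^2$ inner product of sections of $\cW^+$ is invariant under
\eqref{sub}.

%%%%%%%%%%%%
\section{A Weitzenb\"ock inequality}\label{WFSec}
%%%%%%%%%%%%

In this section $g$ is any ASD metric. Given $U\in\Gamma(\cW^+)$, define vectors
$V_a$ and matrices $X_a$, $H_a$ by
\begin{align*}
V_a=I_b\nabla u_{ab},\qquad (X_a)_{kj}=\nabla_k(V_a)_j,\qquad H_a=u_{ab}I_bP .
\end{align*}
Thus $V$ represents the divergence of $U$. Norms and inner products written
without the index $a$ include a sum over it; for example,
$|H|^2=\langle H_a,H_a\rangle=|P|^2|u|^2$. By \eqref{alg1} we have $I_aV_a=0$.
Differentiating this relation, multiplying it by $I_b$, and using \eqref{alg1}
once more, we obtain respectively
\begin{align}\label{constraints}
I_aX_a^t=0,\qquad \ep_{abc}I_cV_b=V_a,\qquad I_aH_a=0 .
\end{align}
Since $\nabla_\ell U_{ikj\ell}=(I_a)_{ik}(V_a)_j$, equation \eqref{Dstar} reads
\begin{align}\label{eq}
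I_aX_a+I_aH_a^t=0 .
\end{align}

The first identity below is a form of the Weitzenb\"ock formula for $\Delta U$
in \cite[Section 3]{GG}.

\begin{lemma}\label{IdLemma}
Every $U\in\Gamma(\cW^+)$ satisfies
\begin{align}
\langle X_a,I_b\rangle&=-\Delta u_{ab}+3Ju_{ab},\label{I}\\
\int|I_aX_a|^2&=\int\big(|X|^2+2\langle X,H\rangle+2J|V|^2\big),\label{II}\\
\int|\nabla u|^2&\ge2\int J|u|^2 .\label{III}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{quat} and \eqref{box},
\begin{align*}
\langle X_a,I_b\rangle&=(I_bI_c)_{k\ell}\nabla_k\nabla_\ell u_{ac}
=-\Delta u_{ab}+\ep_{bcd}\Box_du_{ac},\\
\ep_{bcd}\Box_du_{ac}&=J\ep_{bcd}(\ep_{ade}u_{ec}+\ep_{cde}u_{ae})
=J(u_{ab}+2u_{ab}).
\end{align*}
This proves \eqref{I}.

For \eqref{II}, note that
$|I_aX_a|^2=|X|^2-\ep_{abc}(I_c)_{k\ell}\langle\nabla_kV_a,\nabla_\ell V_b\rangle$
by \eqref{quat}. Integrating by parts,
\begin{align*}
\int|I_aX_a|^2=\int\big(|X|^2+\ep_{abc}\langle V_a,\Box_cV_b\rangle\big).
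\end{align*}
By \eqref{box}, $\Box_cV_b=I_cPV_b+PI_cV_b+J\ep_{bce}V_e$. The middle relation
in \eqref{constraints} then gives
\begin{align*}
\ep_{abc}\langle V_a,\Box_cV_b\rangle=2\langle PV_a,V_a\rangle+2J|V|^2 .
\end{align*}
Now let $S$ be either $P$ or $g$. In both cases
$(I_b)_{k\ell}\nabla_kS_{\ell j}=0$, by \eqref{Cotton}. A second integration by
parts therefore yields
\begin{align}\label{parts}
\int\langle SV_a,V_a\rangle=\int\langle SV_a,I_b\nabla u_{ab}\rangle
=\int u_{ab}\langle I_bS,X_a\rangle .
\end{align}
For $S=P$ the right side is $\int\langle X,H\rangle$, and \eqref{II} follows.

For $S=g$, formulas \eqref{parts} and \eqref{I} give
$\int|V|^2=\int(|\nabla u|^2+3J|u|^2)$. So \eqref{III} follows from the
pointwise bound $|V|^2\le\frac52|\nabla u|^2$. To prove that bound, put
$T_{ab}=I_aV_b+I_bV_a$. From $I_aI_b=-2\delta_{ab}-I_bI_a$ and $I_aV_a=0$ we get
$\langle I_aV_b,I_bV_a\rangle=2|V|^2$. Hence
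\begin{align*}
|T|^2=10|V|^2,\qquad\langle\nabla u_{ab},T_{ab}\rangle=-2|V|^2,
\end{align*}
and the Cauchy--Schwarz inequality gives the bound.
\end{proof}

\begin{proposition}\label{KeyProp}
If $U\in\ker\cD^*$ and $\Theta=-\Delta u+4Ju$, then
\begin{align}\label{key}
\int\big(|\Theta|^2+8J|V|^2\big)\le4\int|P|^2|u|^2 .
\end{align}
\end{proposition}

\begin{proof}
Put $N_a=X_a+H_a$. Completing the square in \eqref{II},
\begin{align}\label{square}
\int\big(|N|^2-|I_aX_a|^2+2J|V|^2\big)=\int|P|^2|u|^2 .
\end{align}
Let $N_a^\pm\in\Lambda^2_\pm$ be the two components of the skew part of $N_a$.
By \eqref{constraints} and \eqref{eq}, we have $I_aN_a=I_aX_a$ and
$I_aN_a^t=-I_aX_a$. Therefore
\begin{align*}
I_aN_a^++I_aN_a^-=I_aX_a .
\end{align*}
By \eqref{I} and $\langle H_a,I_b\rangle=Ju_{ab}$, we have
$N_a^+=\frac14\Theta_{ab}I_b$. Thus $|N^+|^2=\frac14|\Theta|^2$, and
$I_aN_a^+=0$ by \eqref{alg1}. It follows from \eqref{alg2} that
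$|N^-|^2=|I_aX_a|^2$. Consequently
\begin{align*}
|N|^2\ge|N^+|^2+|N^-|^2=\tfrac14|\Theta|^2+|I_aX_a|^2,
\end{align*}
and \eqref{square} implies \eqref{key}.
\end{proof}

%%%%%%%%%%%%
\section{Proof of Theorem \ref{Main}}\label{MainProof}
%%%%%%%%%%%%

We work in the metric supplied by the next result, which is proved in the
Appendix.

\begin{theorem}\label{MetricThm}
Suppose $Y(M^4,[g])>0$. Let $U\in\Gamma(\cW^+)$ be not identically zero, and let
$0<\theta<1$. After a substitution of the form \eqref{sub}, we have
\begin{align*}
|u|\le1\qquad\text{and}\qquad J=\beta(|u|^2)
\end{align*}
for some smooth nondecreasing function $\beta$ that vanishes on
$(-\infty,\theta]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
Write $Y=Y(M^4,[g])$, and suppose that $\ker\cD^*$ contains some $U\not\equiv0$.
Fix $\theta\in(\frac12,1)$ and pass to the pair $(g,U)$ given by Theorem
\ref{MetricThm}. Then $U$ still lies in $\ker\cD^*$, and
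\begin{align}\label{props}
|u|\le1,\qquad J\ge0,\qquad J|u|^2\ge\theta J,\qquad
\langle\nabla J,\nabla|u|^2\rangle\ge0 .
\end{align}
In particular, \eqref{key} gives $\|\Theta\|^2\le4\|P\|^2$. By \eqref{CGB},
\begin{align}\label{upper}
-8\pi^2\big(2\chi(M^4)+3\tau(M^4)\big)\ge\|\Theta\|^2-4\|J\|^2 .
\end{align}

We bound $\|\Theta\|$ from below in two ways, using \eqref{props} each time.
Pairing $\Theta$ with $Ju$ gives
\begin{align*}
\|\Theta\|\,\|J\|\ge\int J\langle\Theta,u\rangle
=\int\Big(\tfrac12\langle\nabla J,\nabla|u|^2\rangle+J|\nabla u|^2
+4J^2|u|^2\Big)\ge4\theta\|J\|^2 .
\end{align*}
Pairing $\Theta$ with $u$ and applying \eqref{III} gives
\begin{align*}
\|\Theta\|\Vol(g)^{1/2}\ge\int\big(|\nabla u|^2+4J|u|^2\big)
\ge6\int J|u|^2\ge\theta\int R\ge\theta\,Y\Vol(g)^{1/2}.
\end{align*}
Thus $\|\Theta\|\ge4\theta\|J\|$ and $\|\Theta\|\ge\theta Y$. Inserting these
bounds in \eqref{upper},
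\begin{align*}
-8\pi^2\big(2\chi(M^4)+3\tau(M^4)\big)
\ge\Big(1-\frac1{4\theta^2}\Big)\|\Theta\|^2
\ge\Big(\theta^2-\frac14\Big)Y^2 .
\end{align*}
Letting $\theta\to1$ contradicts \eqref{cond}, so $\ker\cD^*=\{0\}$. Finally,
\eqref{GGcond} implies \eqref{cond}, because $Y>0$ and
$\frac1{24}<\frac3{32}$.
\end{proof}

%%%%%%%%%%%%
\section{Appendix: The proof of Theorem \ref{MetricThm}}
%%%%%%%%%%%%

We use the method of sub- and supersolutions in the following standard form (see
\cite[Chapter V]{SY}). Let $F$ be smooth on $M^4\times(0,\infty)$, and let
$0<\phi_-\le\phi_+$ be smooth functions with
\begin{align*}
-\Delta\phi_-\le F(\cdot,\phi_-),\qquad-\Delta\phi_+\ge F(\cdot,\phi_+).
\end{align*}
Then the equation $-\Delta\phi=F(\cdot,\phi)$ has a smooth solution with
$\phi_-\le\phi\le\phi_+$.

\begin{proof}[Proof of Theorem \ref{MetricThm}]
Choose a smooth function $f\ge0$, not identically zero, with compact support in
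the open set $\{U\ne0\}$. Since $Y(M^4,[g])>0$, the operator $-\Delta+J$ is
positive definite, so $-\Delta v+Jv=f$ has a smooth solution. This solution is
nonnegative, as one sees by testing the equation against its negative part. It
is therefore positive, by the strong maximum principle. Make the substitution
\eqref{sub} with $\phi=cv$, where $c>0$ is a small constant. By \eqref{conf},
the new pair $(g,U)$ satisfies
\begin{align}\label{start}
J\ge0\ \text{ on }M^4,\qquad h:=|u|^2\ge1\ \text{ on }\supp J .
\end{align}
All quantities below refer to this pair.

Choose a smooth nondecreasing function $\beta$, vanishing on $(-\infty,\theta]$,
such that
\begin{align}\label{beta}
\beta(1)>\max_{\{h\ge1\}}\Big(J+\tfrac14|\Delta\log h|\Big),
\end{align}
and consider the equation
\begin{align}\label{PDE}
-\Delta\phi+J\phi=\beta(h\phi^{-4})\,\phi^3 .
\end{align}
The constant $1$ is a subsolution, because $J\le\beta(h)$ by \eqref{start} and
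\eqref{beta}. Any constant $C\ge1$ with $hC^{-4}\le\theta$ is a supersolution,
because $J\ge0$. Hence \eqref{PDE} has a smooth solution $\phi\ge1$.

We claim that $h\phi^{-4}\le1$. If not, consider a maximum point of
$h\phi^{-4}$. At that point $h>\phi^4\ge1$, and
\begin{align*}
\tfrac14\Delta\log h\le\Delta\log\phi\le\phi^{-1}\Delta\phi .
\end{align*}
Therefore, at the same point,
\begin{align*}
\beta(1)\le\beta(h\phi^{-4})\,\phi^2=J-\phi^{-1}\Delta\phi
\le J-\tfrac14\Delta\log h,
\end{align*}
which contradicts \eqref{beta}. This proves the claim. By \eqref{conf} and
\eqref{PDE}, the pair $(\phi^2g,\phi^2U)$ has the required properties.
\end{proof}

\end{document}
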